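# All-Order Hybrid Renormalization for Quasi Distribution Amplitudes of a Light Baryon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a hybrid renormalization scheme for quasi distribution amplitudes of a light baryon that removes the ultraviolet divergences and short-distance logarithms to all orders in $\alpha_s$. The existing scheme is a one-loop construction, whose extension was expected to follow from a factorization of the logarithms of the three quark separations. We show that this factorization fails at two loops. We also show that a $V$–$A$ mixing term, missing from the existing kernels, leaves a logarithm uncancelled already at one loop. Both obstacles are avoided by operators with definite quark chiralities and spin 3/2 under the Lorentz transformations that preserve the Wilson line. For these operators the renormalized matrix element is proved to be finite and continuous on the whole coordinate plane, and the one-loop kernel is a sum of three two-body terms. Finally, we derive the two-loop anomalous dimension of the nonlocal three-quark operator, which raises the perturbative input of self renormalization to next-to-leading logarithmic accuracy.

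## 1 Introduction

Lightcone distribution amplitudes (LCDAs) describe how the valence quarks of a fast baryon share its momentum. They enter the factorization of baryon form factors and of heavy-baryon decays [1, 2]. Large momentum effective theory [3] gives access to their full shape through equal-time correlators, called quasi distribution amplitudes (quasi-DAs) [4].

On the lattice these correlators have linear and logarithmic ultraviolet (UV) divergences. In the continuum they are singular whenever two quarks approach each other. The hybrid scheme [5] handles both problems by using a ratio [6] at short distances and self renormalization [7] at long distances. Han, Su, Wang and Zhang [8] adapted it to the $\Lambda$ baryon at one loop. Their construction has since been extended to other amplitudes [9], combined with gradient flow [10] and implemented on the lattice [11, 12]. Target-mass corrections have also been added [13].

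The difficulty specific to baryons is the region where one separation is short and another is long. Ref. [8] treats it using the observation that the logarithms of the three separations factorize at one loop, and leaves open whether they do so at higher orders. The same assumption is made in Ref. [10]. The most recent analyses [12, 13] work at one loop and match each of the amplitudes $V$, $A$ and $T$ onto itself.

In this work we obtain three results.

1. The three-scale factorization is false for the operator of Ref. [8]. Moreover, the one-loop matching of this operator mixes $A$ with $V$, and no momentum-independent denominator can cancel its short-distance logarithm.
2. A different spin projection admits a hybrid scheme that is valid to all orders and needs no such factorization. We give its one-loop kernel in closed form.
3. We determine the two-loop anomalous dimension of the nonlocal operator. It is not three times that of the heavy-light current, although this holds at one loop.

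The all-order statements are statements of perturbation theory. They rest on the auxiliary-field renormalization of Wilson lines [14] and on the operator product expansion (OPE). For the matching we also use leading-power factorization, as in Refs. [4, 8].

Section 2 defines the operators and gives their $\overline{\rm MS}$ matching. Section 3 develops the renormalization scheme, and Section 4 is a summary. The loop calculations and the Fourier transform are in the appendices.

## 2 Lightcone and quasi distribution amplitudes in a chiral basis

### 2.1 LCDAs

We consider the operator

$$
O_{\alpha\beta\gamma}(\mathbf z)=\epsilon^{abc}\,q^a_{1\alpha}(z_1n)\,q^b_{2\beta}(z_2n)\,q^c_{3\gamma}(z_3n),\qquad \mathbf z=(z_1,z_2,z_3).
\tag{1}
$$

Straight Wilson lines to a common point on the line are understood, and $z_{ij}=z_i-z_j$. Each quark is given a definite chirality $\chi_i=+1$ (R) or $-1$ (L).

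For lightlike $n$, each choice $\chi=(\chi_1,\chi_2,\chi_3)$ has one leading-twist component [2]. A baryon of helicity $+1/2$ has $\chi=$ RLR, LRR or RRL, and helicity $+3/2$ has $\chi=$ RRR. After removing the decay constant, and expressing the lightcone distances through the variables $P^zz_i$, the matrix element is

$$
\Phi_\chi(\mathbf z)=\int[dy]\,e^{iP^z\sum_i y_iz_i}\,\phi_\chi(y,\mu),\qquad y_1+y_2+y_3=1 .
\tag{2}
$$

For the $\Lambda$ we take $(q_1,q_2,q_3)=(u,d,s)$ and $\Phi_{\rm RLR}(0)=\Phi_{\rm LRR}(0)=1$. Up to sign and normalization conventions, the usual amplitudes are

$$
A=\tfrac12(\Phi_{\rm RLR}+\Phi_{\rm LRR}),\qquad V=\tfrac12(\Phi_{\rm RLR}-\Phi_{\rm LRR}),\qquad T=\Phi_{\rm RRL}.
\tag{3}
$$

We use the $\overline{\rm MS}$ scheme of Kränkl and Manashov [15]. Spinor indices are left open, Dirac structures are expanded in antisymmetrized products of $\gamma$ matrices, and poles are subtracted from the scalar coefficients. Four-dimensional identities then hold for the renormalized operators.

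### 2.2 Quasi-DAs

Now let $n=(0,0,0,1)$, and let $G=SO(1,2)$ be the group of Lorentz transformations that leave $n$ fixed. In the Weyl basis define

$$
\xi_i=q_{i\rm R}\quad(\chi_i=+1),\qquad \xi_i=-\sigma^3q_{i\rm L}\quad(\chi_i=-1).
\tag{4}
$$

Under $G$, the two chiralities differ only in the sign of the two transverse boost generators. Conjugation by $\sigma^3$ reverses this sign. All the $\xi_i=(\xi_i^\uparrow,\xi_i^\downarrow)$ therefore transform as the same doublet.

We use the totally symmetric combinations, which have spin 3/2 under $G$:

$$
Q_\chi=\xi_1^\downarrow\xi_2^\uparrow\xi_3^\uparrow+\xi_1^\uparrow\xi_2^\downarrow\xi_3^\uparrow+\xi_1^\uparrow\xi_2^\uparrow\xi_3^\downarrow\quad(\chi={\rm RLR,\ LRR,\ RRL}),\qquad
Q_{\rm RRR}=\xi_1^\uparrow\xi_2^\uparrow\xi_3^\uparrow .
\tag{5}
$$

Colour contraction and positions are as in Eq. (1). The matrix elements are

$$
M_\chi(\mathbf z,P^z)=\langle0|Q_\chi(\mathbf z)|B(P^z)\rangle .
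\tag{6}
$$

A boost along $z$ enhances $\xi^\uparrow$ for a right-handed quark and $\xi^\downarrow$ for a left-handed one. Thus one term of $Q_\chi$ is the leading-twist component, and the other two are suppressed by $1/(P^z)^2$. The choice is analogous to that of $\gamma^t$ for quark bilinears [6].

### 2.3 Matching in the $\overline{\rm MS}$ scheme

Define

$$
a_s=\frac{\alpha_s}{4\pi},\qquad k=C_Fa_s,\qquad L_{ij}=\ln\frac{\mu^2z_{ij}^2e^{2\gamma_E}}{4}.
$$

Let $\mathcal T_{ij}^{\eta_1,\eta_2}$ replace $z_i$ by $z_i-\eta_1z_{ij}$ and $z_j$ by $z_j+\eta_2z_{ij}$. Appendix A shows that, at leading twist and with open spinor indices, the equal-time operator is $1+k\sum_{i<j}\mathcal H_{ij}$ acting on the lightcone operator, where

$$
\begin{aligned}
\mathcal H_{ij}={}&2L_{ij}+2-\int_0^1d\eta\left\{(L_{ij}+1)\Big[\frac{1-\eta}{\eta}\Big]_++2\Big[\frac{\ln\eta}{\eta}\Big]_+\right\}\big(\mathcal T_{ij}^{\eta,0}+\mathcal T_{ij}^{0,\eta}\big)\\
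&-\int_\triangle d^2\eta\,\big(\hat e_{ij}L_{ij}+\hat b_{ij}\big)\,\mathcal T_{ij}^{\eta_1,\eta_2}.
\end{aligned}
\tag{7}
$$

The plus prescription subtracts at $\eta=0$, and $\triangle$ is the triangle $\eta_{1,2}\ge0$, $\eta_1+\eta_2\le1$. The spin dependence is

$$
\hat e_{ij}=1-\tfrac12(1+\chi_i\chi_j)\,\boldsymbol\sigma_i\!\cdot\!\boldsymbol\sigma_j,\qquad
\hat b_{ij}=-\tfrac12\chi_i\chi_j\,\boldsymbol\sigma_i\!\cdot\!\boldsymbol\sigma_j ,
\tag{8}
$$

with the Pauli matrices acting on the $\xi_i$.

Every pair in $Q_\chi$ is symmetric, so $\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j=1$ and these matrices become numbers $e$ and $b$. As $z_{ij}\to0$, $\mathcal H_{ij}$ tends to $cL_{ij}+d$, with $c=2-e/2$ and $d=2-b/2$:

| pair | $e$ | $b$ | $c$ | $d$ |
|---|---|---|---|---|
| equal chiralities | $0$ | $-1/2$ | $2$ | $9/4$ |
| opposite chiralities | $1$ | $1/2$ | $3/2$ | $7/4$ |

The conventional operator $(u^TC\gamma_5\gamma^\nu d)\,s$, with $\nu=z$ or $t$, is instead a sum of an RLR and an LRR part. A state of collinear quarks with definite helicities is an eigenvector of every $\hat e_{ij}$, with the eigenvalues in the table. Hence $(e_{13},e_{23})=(0,1)$ for RLR and $(1,0)$ for LRR. By Eq. (3), the conventional quasi-DA $\tilde A$ contains the logarithmic terms

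$$
\tilde A\supset-\frac k2\int_\triangle d^2\eta\,\Big[\big(L_{23}\mathcal T_{23}+L_{13}\mathcal T_{13}\big)A+\big(L_{23}\mathcal T_{23}-L_{13}\mathcal T_{13}\big)V\Big].
\tag{9}
$$

The first term agrees with Ref. [8]. The second is lost when the external $u$ and $d$ spinors are projected onto the $A$ structure. It is required by the known evolution of the LCDAs, whose exchange term acts only on pairs of opposite helicity [1, 2].

## 3 Hybrid renormalization to all orders

Order the three positions as $z_-\le z_0\le z_+$. We write $r_\pm=|z_\pm-z_0|$ for the two gaps and $\ell=r_-+r_+$ for the total length. Remainders written as $O(\cdot)$ may contain powers of logarithms.

### 3.1 Ultraviolet and short-distance structure

Since Wilson lines have unit determinant, their junction can be placed at the middle quark. We represent the two lines by auxiliary fields $h_\pm$ [14], so that

$$
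O=J_-(z_-)\,K(z_0)\,J_+(z_+),\qquad J_\pm=\bar h_\pm q,\qquad K=\epsilon^{abc}h_-^ah_+^bq^c .
\tag{10}
$$

When two quarks coincide, $J_\pm K$ is replaced by $D=\epsilon^{abc}h_\mp^aq^bq^c$. Auxiliary fields were used for baryon quasi-DAs in Refs. [10, 12].

**Lemma.** *Assume that the regulator preserves chirality and the group $G$, or its cubic subgroup on the lattice. Then the following hold to all orders.*

*(a) The bare operator is $e^{-\delta m\,\ell}Z$ times the renormalized $Q_\chi(\mathbf z)$. The number $Z$ depends only on $\chi$ and on which positions coincide. For distinct positions, $Z=Z_J^2Z_K$.*

*(b) When two quarks approach each other with the third fixed,*

$$
Q_\chi(\mathbf z)=C_{ij}(|z_{ij}|)\,\big[\,Q_\chi(\mathbf z)|_{z_i=z_j}+O(z_{ij})\,\big].
\tag{11}
$$

*(c) When all three approach each other,*

$$
Q_\chi(\mathbf z)=C_\chi(\mathbf z)\,\big[\,Q_\chi(0)+O(\ell)\,\big].
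\tag{12}
$$

*The coefficients $C_{ij}$ and $C_\chi$ are numbers and are even under $\mathbf z\to-\mathbf z$. The terms of first order in $\ell$ in Eq. (12) are odd.*

*Proof.* In the auxiliary-field theory, the divergences that remain after the Lagrangian is renormalized, including the mass $\delta m$ of $h_\pm$, belong to the local vertices. Each of $J_\pm$, $K$, $D$ and the local three-quark operator has the lowest dimension allowed by its quark number and its numbers of $h_\pm$ fields. Each also has a unique colour-singlet contraction.

It follows that the counterterms, and the leading coefficients in the OPEs $J_\pm K\to D$ and $J_-KJ_+\to qqq$, are matrices in the spinor indices only. It also follows that these OPEs have no power singularities.

Quark masses do not enter the leading coefficients, so each open quark line carries an even number of $\gamma$ matrices. The matrices therefore preserve every $\chi_i$. They also commute with $G$. The representations of $G$ on one, two and three quarks decompose as

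$$
\mathbf 2,\qquad \mathbf 2\otimes\mathbf 2=\mathbf 3\oplus\mathbf 1,\qquad \mathbf 2\otimes\mathbf 2\otimes\mathbf 2=\mathbf 4\oplus\mathbf 2\oplus\mathbf 2 ,
$$

and the same decompositions hold for the cubic subgroup. By Schur's lemma the matrices act as numbers on $\mathbf 2$, $\mathbf 3$ and $\mathbf 4$. The operator $Q_\chi$ lies in $\mathbf 4$, and each of its pairs lies in $\mathbf 3$. This proves (a) and Eqs. (11) and (12).

For the last statement, note that Eq. (1) is unchanged under $(\mathbf z,n)\to(-\mathbf z,-n)$. In a leading term the number of $\gamma$ matrices is even, so Lorentz invariance requires an even number of vectors $n$. A term with one derivative or one quark mass requires an odd number. The scalar coefficients are therefore even and odd in $\mathbf z$, respectively. ∎

At one loop, Eq. (7) gives

$$
C_{ij}=1+k\,(c_{ij}L_{ij}+d_{ij}),\qquad C_\chi=1+k\sum_{i<j}(c_{ij}L_{ij}+d_{ij}).
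\tag{13}
$$

### 3.2 Failure of the three-scale factorization

The conventional operator does not satisfy Eq. (11), because its RLR and LRR parts have different coefficients $C_{13}$. This has two consequences.

**An uncancelled logarithm at one loop.** Set $z_3=0$ and let $z_1\to0$ at fixed $z_2$. Equations (7) and (9) give

$$
\tilde A=A+kL_{13}\Big[\tfrac74A+\tfrac14V\Big](0,z_2,0)+\text{terms finite as }z_1\to0 .
\tag{14}
$$

The denominator of Ref. [8] cancels the term $\tfrac74A$ and leaves the term $\tfrac14V$. The ratio $V/A$ is a function of $P^zz_2$ that vanishes at the origin. Hence no denominator independent of $P^z$ can remove the logarithm unless $V(0,z_2,0)$ vanishes identically.

No symmetry makes it vanish. Its slope at the origin is proportional to $\langle y_2\rangle_{\rm RLR}-\langle y_2\rangle_{\rm LRR}$, which measures the helicity dependence of the $d$-quark momentum fraction.

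**A mixed logarithm at two loops.** The condition proposed in Ref. [8] is that the normalized zero-momentum quark matrix element of the conventional operator has the form

$$
\hat M_p=F_1(L_{13})\,F_2(L_{23})\,F_3(L_{12}),
\tag{15}
$$

where each $F_i$ is a series in $\alpha_s$ with polynomial coefficients. The matrix element $\hat M_p$ is the average of an RLR and an LRR contribution.

Take $|z_{13}|\ll|z_{23}|$. We first merge quarks 1 and 3 at the scale $1/|z_{13}|$, and then merge the result with quark 2 at the scale $1/|z_{23}|$. The leading logarithms are fixed by the one-loop anomalous dimensions of the two steps. By Eq. (7), these involve only the matrices $\hat e_{ij}$, of which each helicity state is a simultaneous eigenvector. Each contribution therefore exponentiates separately, to $\exp\sum_{i<j} c_{ij}\tau_{ij}$, where

$$
\tau_{ij}=\frac{C_F}{\beta_0}\ln\frac{\alpha_s(1/|z_{ij}|)}{\alpha_s(\mu)}=kL_{ij}+\dots,\qquad \beta_0=11-\tfrac23n_f ,
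$$

and $\tau_{12}\simeq\tau_{23}$. Averaging the two contributions gives, at leading logarithmic accuracy,

$$
\hat M_p=\exp\Big[\tfrac74(\tau_{13}+\tau_{23})+\tfrac32\tau_{12}\Big]\cosh\frac{\tau_{13}-\tau_{23}}4 .
\tag{16}
$$

At first order this reproduces the coefficients $7/8$, $7/8$ and $3/4$ of $\alpha_sC_F/2\pi$ found in Ref. [8]. At second order the last factor gives

$$
\ln\hat M_p\supset-\frac{k^2}{16}L_{13}L_{23}=-\frac{\alpha_s^2}{144\pi^2}L_{13}L_{23}.
\tag{17}
$$

In this region $L_{12}=L_{23}$ up to powers of $z_{13}/z_{23}$. The logarithm of Eq. (15) is then a function of $L_{13}$ plus a function of $L_{23}$, and cannot contain the term (17). Thus Eq. (15) is false at two loops.

### 3.3 Normalization and self renormalization

For mixed chirality, the two right-handed indices of $Q_\chi(0)$ are symmetrized. The local operator therefore lies in the irreducible Lorentz representation $(\tfrac12,1)$, which defines the twist-3 decay constant $f$.

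For a spin-1/2 baryon at rest with spinor $u$, rotational invariance makes the matrix element proportional to $u_a\epsilon_{bc}+u_b\epsilon_{ac}$, where $c$ is the left-handed index. With the signs in Eq. (4), the three terms of $Q_\chi$ contribute in the ratio $2:1:1$, the first being the leading-twist term. At rapidity $\vartheta$ this gives

$$
M_\chi(0,P^z)\propto f\,\big(e^{3\vartheta/2}+e^{-\vartheta/2}\big).
\tag{18}
$$

The local matrix element thus survives at rest and contains no twist-4 constant. As the reference function we take

$$
F_\chi(\mathbf z)=\frac{M_\chi(\mathbf z,0)+M_\chi(-\mathbf z,0)}{2M_\chi(0,0)} .
\tag{19}
$$

By part (c) of the lemma, the symmetrization removes the corrections linear in $\ell$. The renormalized $F_\chi$ therefore equals $C_\chi\,[1+O(\ell^2\Lambda_{\rm QCD}^2)]$.

The local limit vanishes for $\chi=$ RRL in the $\Lambda$. In that case one normalizes with $M_{\rm RLR}(0,P^z)$, which has the same renormalization constant, and takes $F_\chi$ from the $\Sigma^0$. This is allowed because $C_\chi$ does not depend on the state.

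The only parameter needed below is $\delta m$, including its finite part. It is fixed by comparing the bare $F_\chi$ with $C_\chi$ at short distances [5, 7], a step that can be improved with the renormalization group.

We define anomalous dimensions by $dQ/d\ln\mu=-\gamma_QQ$. Appendix B shows that $\gamma_K=\gamma_J+2\pi^2C_F^2a_s^2+O(a_s^3)$. Hence, for distinct positions and for every spin structure,

$$
\boxed{\;\gamma_Q=2\gamma_J+\gamma_K=-12\,a_s-\Big(\frac{254}{3}+\frac{8\pi^2}{3}-\frac{20}{3}n_f\Big)a_s^2+O(a_s^3).\;}
\tag{20}
$$

The identification of all three vertices with heavy-light currents, used at one loop in Ref. [10], therefore does not extend to two loops.

The local mixed-chirality operator has [15, 16]

$$
\gamma_f=\frac43a_s+\Big(\frac{236}{3}-\frac{112}{27}n_f\Big)a_s^2 .
\tag{21}
$$

It follows that $d\ln C_\chi/d\ln\mu=\gamma_f-\gamma_Q=\Gamma_0a_s+\Gamma_1a_s^2$, with

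$$
\Gamma_0=\frac{40}{3},\qquad \Gamma_1=\frac{490}{3}+\frac{8\pi^2}{3}-\frac{292}{27}n_f .
\tag{22}
$$

The coefficient $\Gamma_0$ agrees with Ref. [8]. For comparable gaps and $\mu_0\sim1/\ell$, the next-to-leading logarithmic result is

$$
C_\chi(\mathbf z,\mu)=C_\chi(\mathbf z,\mu_0)\left(\frac{a_s(\mu_0)}{a_s(\mu)}\right)^{\Gamma_0/2\beta_0}\left[1+\frac{\Gamma_1\beta_0-\Gamma_0\beta_1}{2\beta_0^2}\big(a_s(\mu_0)-a_s(\mu)\big)\right].
\tag{23}
$$

Here $\beta_1=102-\tfrac{38}{3}n_f$, and $C_\chi(\mathbf z,\mu_0)$ is given by Eq. (13).

### 3.4 Hybrid renormalization

Choose $z_s$ large compared with the lattice spacing, with $2z_s\ll1/\Lambda_{\rm QCD}$. Let $\mathbf z^*$ be the configuration that has the same ordering as $\mathbf z$ and the gaps

$$
r_\pm^*=\min(r_\pm,z_s),\qquad \ell^*=r_-^*+r_+^* .
$$

In terms of bare matrix elements, we define

$$
\boxed{\;M^H_\chi(\mathbf z,P^z)=\frac{M_\chi(\mathbf z,P^z)}{M_\chi(0,P^z)}\;\frac{e^{\delta m(\ell-\ell^*)}}{F_\chi(\mathbf z^*)}\;\rho^{\,\kappa},\qquad \rho=\frac{\ell^*}{\min(\ell,z_s)}.\;}
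\tag{24}
$$

The exponent is $\kappa=2c_{\rm out}C_Fa_s(1/z_s)$, where $c_{\rm out}$ is the value of $c$ for the two outer quarks.

The factor $\rho^\kappa$ is a finite scheme choice that simplifies the kernel. It satisfies $1\le\rho\le2$, and $\rho=1$ when $\ell\le z_s$ or when either gap vanishes.

**Theorem.** *Under the assumptions of the lemma, the following hold to all orders in $\alpha_s$.*

*(i) $M^H_\chi$ is UV finite and independent of $\mu$, including on the lines $z_i=z_j$.*

*(ii) $M^H_\chi$ is continuous on the whole $(z_{13},z_{23})$ plane and equals 1 at the origin. In particular, no short-distance logarithm survives, whatever the size of the other gap.*

*(iii) The renormalized denominator is the perturbative coefficient $C_\chi(\mathbf z^*)$, up to relative corrections $O(z_s^2\Lambda_{\rm QCD}^2)$.*

*Proof.* (i) The same positions coincide in $\mathbf z$ and in $\pm\mathbf z^*$. By part (a) of the lemma, the factors $Z$ cancel, and so do those of the local operators. The remaining factor $e^{-\delta m(\ell-\ell^*)}$ is cancelled explicitly. We may therefore use renormalized matrix elements at any $\mu$, and omit the exponential.

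(ii) The gaps $r_\pm^*$ depend continuously on $\mathbf z$, so continuity is clear away from the lines $z_i=z_j$.

Now let the gap $r$ between quarks $i$ and $j$ tend to zero, with the other gap fixed at any nonzero value. Then $r^*=r$. By Eq. (11), the numerator and both terms of $F_\chi(\mathbf z^*)$ contain the same factor $C_{ij}(r)$. This factor cancels, and $\rho^\kappa\to1$. What remains is Eq. (24) evaluated at $r=0$, up to $O(r)$. The limit is the same for both orderings of $i$ and $j$.

If both gaps tend to zero, then $\mathbf z^*=\mathbf z$ and $\rho=1$. By Eq. (12), the factor $C_\chi(\mathbf z)$ cancels and $M^H_\chi=1+O(\ell)$. The remainder is uniform in the ratio of the gaps. Indeed, Eq. (11) is an operator identity, so every term of the expansion (12) has the same singular factor $C_{ij}$ when one gap is much smaller than the other.

(iii) We have $\ell^*\le2z_s$ for every $\mathbf z$. The statement then follows from the expansion of Eq. (19). ∎

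The proof uses only the limits (11) and (12). It places no condition on how $C_\chi$ depends on the ratio of the gaps.

### 3.5 Matching in the hybrid scheme

The quasi-DA and its factorization formula are

$$
\tilde\phi^H_\chi(x)=(P^z)^2\!\int\!\frac{dz_1dz_2}{(2\pi)^2}\,e^{-iP^z(x_1z_1+x_2z_2)}M^H_\chi(z_1,z_2,0;P^z)=\int[dy]\,\mathcal C^H_\chi(x,y)\,\phi_\chi(y,\mu),
\tag{25}
$$

up to power corrections. Each $\chi$ has a single leading-twist operator and chirality is conserved, so the matching is diagonal in $\chi$ to all orders. By part (ii) of the theorem, it also preserves the normalization.

At one loop, the factor $\rho^\kappa$ replaces $\ell^*$ by $\min(\ell,z_s)$ in the logarithm of the outer pair. The denominator then subtracts $c_{ij}L_{ij}+d_{ij}$ from each $\mathcal H_{ij}$, with $L_{ij}$ evaluated at $\min(|z_{ij}|,z_s)$. Each pair thus requires only a one-dimensional Fourier transform, which is carried out in Appendix C. The result is

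$$
\mathcal C^H_\chi(x,y)=\delta(x_1-y_1)\delta(x_2-y_2)+\frac{\alpha_sC_F}{4\pi}\sum_{i<j}\delta(x_m-y_m)\,\big[\mathcal K_{ij}(x_i-y_i)\big]_+ ,
\tag{26}
$$

where $m$ labels the third quark and

$$
\mathcal K_{ij}(u)=\frac{2c\,{\rm Si}(uP^zz_s)}{\pi u}+S(u;y_j)+S(-u;y_i).
\tag{27}
$$

With $Y=y_i+y_j$ and $w(u)=\dfrac{y-u}{y}\Big(\dfrac1u+\dfrac eY\Big)$, the function $S$ is

$$
S(u;y)=\begin{cases}
w(u)\ln\dfrac{4(P^z)^2u(y-u)}{\mu^2}+\dfrac{e\,(2u-y)}{yY}-\dfrac{y-u}{y}\Big(\dfrac1u+\dfrac bY\Big), & 0<u<y,\\[3mm]
{\rm sign}(u)\Big[w(u)\ln\dfrac{u}{u-y}+\dfrac eY\Big], & \text{otherwise.}
\end{cases}
\tag{28}
$$

The constants $e$, $b$ and $c$ are those of the table in Section 2.3. The plus prescription subtracts at $u=0$ over the whole real line, at fixed $y$. Equations (26)–(28) cover all four chirality assignments.

### 3.6 Discussion and prospects

- The operators $Q_\chi$ are spinor contractions of the same three-quark correlators that are computed in Refs. [11, 12]. They require no new quark propagators.
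- Analyses that keep the conventional operators need the off-diagonal term of Eq. (9), together with its non-logarithmic part from Eq. (7). We have not estimated its numerical effect.
- Wilson-type fermions break chirality. Each $J_\pm$ then mixes with $\gamma^zJ_\pm$, with the same finite coefficient as for quark bilinears [14, 17]. The vertex $K$ does not mix with $\gamma^zK$, since the two have opposite parity under the reflection that exchanges the lines. At distinct positions, the mixing can therefore be undone on the two outer quarks before $Q_\chi$ is formed. We have not treated the additional mixing at coincident positions.
- The scheme is valid to all orders, but its kernel is given here only at one loop. The two-loop kernel remains to be calculated.

## 4 Summary

The short-distance logarithms of a baryon quasi-DA depend on the spin state of the merging quarks. For the conventional operator, this produces $V$–$A$ mixing at one loop and violates the three-scale factorization at two loops.

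For the spin-3/2 operators $Q_\chi$, every counterterm and every leading short-distance coefficient is a number. A single ratio, Eq. (24), then renormalizes the correlator on the whole plane to all orders. We have given its one-loop kernel, and the two-loop anomalous dimension needed to fix $\delta m$ at next-to-leading logarithmic accuracy.

## A One-loop correlator with open spinor indices

We use Feynman gauge, $4-2\epsilon$ dimensions and collinear on-shell quarks of momenta $y_iP$. Each quark pair has the colour factor $-\mathbf T_i\cdot\mathbf T_j=C_F/2$.

Diagrams with a gluon attached to a Wilson line are unit matrices in spin. To see this, note that the loop momentum in the numerator integrates to a combination of $n$ and $P$. The structure $(\gamma\cdot n)^2$ is a number, and $(\gamma\cdot P)(\gamma\cdot n)u=2(P\cdot n)u$. These diagrams can therefore be taken from Appendix A of Ref. [8]. Their sum is the first line of Eq. (7).

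For the exchange of a gluon between quarks $i$ and $j$, we combine the three propagators with Feynman parameters $\eta_1,\eta_2$. Shifting the loop momentum $l$ produces the operator $\mathcal T_{ij}^{\eta_1,\eta_2}$. Numerator terms containing $P$ vanish: on one line $(\gamma\cdot P)\gamma^\mu u=2P^\mu u$, and on the other $(\gamma\cdot P)u=0$.

In Euclidean notation, with $n^2=1$ and $\gamma_n=\gamma\cdot n$, the remaining integral is

$$
\int\frac{d^{4-2\epsilon}l}{(2\pi)^{4-2\epsilon}}\,e^{izl\cdot n}\frac{l_\alpha l_\beta}{(l^2)^3}=\frac{\Gamma(-\epsilon)(\pi z^2)^\epsilon}{64\pi^2}\big(\delta_{\alpha\beta}+2\epsilon\,n_\alpha n_\beta\big).
\tag{29}
$$

It is multiplied by $g^2C_F/2$, by a factor 2 from the Feynman parametrization, and by $\gamma_\alpha\gamma_\mu\otimes\gamma_\beta\gamma_\mu$. The diagram is therefore

$$
-\frac k4\int_\triangle d^2\eta\,\Big[\Big(\frac1\epsilon+L_{ij}\Big)\big(4-2\epsilon+\Sigma\big)+2N\Big]\mathcal T_{ij}^{\eta_1,\eta_2},
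\tag{30}
$$

where $\Sigma=\gamma_{\alpha\mu}\otimes\gamma_{\alpha\mu}$, $\gamma_{\alpha\mu}=\tfrac12[\gamma_\alpha,\gamma_\mu]$ and $N=\gamma_n\gamma_\mu\otimes\gamma_n\gamma_\mu$. After subtraction of the pole, the bracket is $(4+\Sigma)L_{ij}-2+2N$.

In four dimensions, let $a,b$ label the three directions orthogonal to $n$. On $\xi_i$, the matrix $\gamma_n\gamma_a$ acts as $\pm i\chi_i\sigma_a$, and $\gamma_{ab}$ acts as $i\epsilon_{abc}\sigma_c$. Therefore

$$
N=1-\chi_i\chi_j\,\boldsymbol\sigma_i\!\cdot\!\boldsymbol\sigma_j,\qquad \Sigma=-2(1+\chi_i\chi_j)\,\boldsymbol\sigma_i\!\cdot\!\boldsymbol\sigma_j .
$$

This gives the second line of Eq. (7) and Eq. (8).

The finite constants can be checked against Eq. (21). If each pair is instead treated like a quark bilinear, the constants $d$ are $5/2$ for opposite chiralities and $2$ for equal chiralities. In that scheme the two-loop $n_f$ term of $\gamma_f$ is half that of the tensor current, namely $-\tfrac{52}{27}n_f$. Passing to our constants multiplies the local operator by $1+\tfrac53a_s$, which adds $\tfrac{10}{3}\beta_0a_s^2$ to $\gamma_f$. The total $n_f$ term is $-\tfrac{112}{27}n_f$, in agreement with Eq. (21).

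## B Two-loop anomalous dimension of the junction

Consider the vertex $K$ for a general gauge group. Let the two lines and the quark have Casimirs $C_+$, $C_-$ and $C_R$. With all generators incoming, define

$$
t_\pm=-\mathbf T_\pm\cdot\mathbf T_q,\qquad t_0=-\mathbf T_+\cdot\mathbf T_- .
$$

Colour conservation makes these dipoles numbers, with $C_R=t_++t_-$ and $C_\pm=t_\pm+t_0$. The structure $f^{abc}T_+^aT_-^bT_q^c$ is proportional to the commutator of two dipoles, and so it vanishes.

**Colour structure.** Take the Green function of $K$ with one external quark and Wilson lines of finite length. Two-loop diagrams with a three-gluon vertex or a gluon self-energy give $C_A$ or $T_Fn_f$ times a linear function of the dipoles.

In a diagram with two separate gluons, the colour factor is the product of the two one-gluon factors plus commutator terms. The commutator terms are again $C_A$ times a linear function of the dipoles. The product does not depend on the order of the attachments.

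Summing over the orderings along the Wilson lines therefore factorizes any gluon that has both ends on the lines, as in an Abelian theory. Such gluons drop out of the part of the logarithm of the Green function that is quadratic in the dipoles. The remaining gluons have at least one end on the quark, and their colour factors are $t_+$, $t_-$ or $t_++t_-$.

The field renormalization constants have the same structure. Using the symmetry between the two lines, the coefficient of $a_s^2$ in $\gamma_K$ must be

$$
\gamma_K^{(2)}=p_1(t_++t_-)^2+p_2(t_+-t_-)^2+(p_3C_A+p_4T_Fn_f)(t_++t_-)+(p_5C_A+p_6T_Fn_f)\,t_0 .
\tag{31}
$$

The six numbers $p_i$ are independent of the group and of the representations. Three special cases determine them.

**A colourless quark.** Here $t_\pm=0$, and $K$ is a free field on an unbroken straight line. It has no anomalous dimension, so $p_5=p_6=0$.

**One colourless line.** Here $t_-=t_0=0$, and $K$ is the heavy-light current. Its anomalous dimension, which is the same for timelike and spacelike lines [18], is [19]

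$$
\gamma_J=-3C_Fa_s+C_F\Big[\Big(\frac52-\frac{8\pi^2}{3}\Big)C_F+\Big(\frac{2\pi^2}{3}-\frac{49}{6}\Big)C_A+\frac{10}{3}T_Fn_f\Big]a_s^2 .
\tag{32}
$$

This fixes $p_3$, $p_4$ and the sum $p_1+p_2=\tfrac52-\tfrac83\pi^2$.

**The Coulomb limit.** Take an Abelian theory without fermion loops, with charges $e_++e_-+e_q=0$. Let $e_q\to0$ at fixed $\lambda=\alpha_se_+e_q$. Then $t_++t_-\to0$ and $\alpha_s^2(t_+-t_-)^2\to4\lambda^2$.

After the line-to-line photons are factored out, the surviving diagrams describe a Dirac field in the Coulomb potential of one straight line. Coulomb exponents were used to obtain operator dimensions on Wilson lines in Ref. [20].

Let $r$ be the distance from the line, and let $\gamma_r$ be the Dirac matrix in the radial direction. The static Euclidean Dirac equation is

$$
\big(\gamma_\perp\!\cdot\partial_\perp+\lambda\gamma_n/r\big)\psi=0 .
$$

For $\psi=r^\nu(\psi_1+\psi_2\,\gamma_r\gamma_n)\psi_0$, with numbers $\psi_{1,2}$ and a constant spinor $\psi_0$, it reduces to

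$$
\nu\psi_1=\lambda\psi_2,\qquad(\nu+2)\psi_2=-\lambda\psi_1 .
$$

The branch connected to the free theory has $\nu=\sqrt{1-\lambda^2}-1$.

In this limit the field away from the line needs no renormalization, and near the line it behaves as $(\mu r)^\nu K(\mu)$. Hence $\gamma_K=\nu=-\lambda^2/2+\dots$. Comparing with Eq. (31) gives $p_2=-2\pi^2$.

**Result.** At one loop the first two cases alone give $-3C_Ra_s$. Altogether,

$$
\gamma_K=-3C_Ra_s+\Big\{C_R\Big[\Big(\frac52-\frac{2\pi^2}{3}\Big)C_R+\Big(\frac{2\pi^2}{3}-\frac{49}{6}\Big)C_A+\frac{10}{3}T_Fn_f\Big]-2\pi^2(C_+-C_-)^2\Big\}a_s^2 .
\tag{33}
$$

For the baryon, $C_+=C_-=C_R=C_F$, so $\gamma_K-\gamma_J=2\pi^2C_F^2a_s^2$. For $SU(3)$ the two-loop coefficients are

$$
\gamma_J^{(2)}=-\frac{254}{9}-\frac{56\pi^2}{27}+\frac{20}{9}n_f,\qquad
\gamma_K^{(2)}=-\frac{254}{9}+\frac{40\pi^2}{27}+\frac{20}{9}n_f ,
$$

which give Eq. (20).

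## C Fourier transform and plus function

Acting on the plane wave in Eq. (2), the subtracted operator $\mathcal H_{ij}$ multiplies it by the following function of $z=z_{ij}$:

$$
h(z)=c\,\theta(|z|-z_s)\ln\frac{z^2}{z_s^2}-\int_{-y_i}^{y_j}dv\,\big[L_{ij}\,w(v)+g(v)\big]\big(e^{ivP^zz}-1\big).
\tag{34}
$$

For $0<v<y=y_j$, the function $w$ is the one defined above Eq. (28), and

$$
g(v)=\frac{y-v}{y}\Big(\frac1v+\frac bY\Big)+\frac2v\ln\frac vy .
$$

For $v<0$ the same expressions hold with $v\to|v|$ and $y=y_i$. The terms proportional to $1/Y$ arise because $v=\eta_2y_j-\eta_1y_i$ has the density $(y-|v|)/(yY)$ on the triangle $\triangle$.

We apply $P^z\!\int\frac{dz}{2\pi}e^{-iuP^zz}$ with $u\ne0$. After an integration by parts, the first term of Eq. (34) gives

$$
-\frac{c}{|u|}+\frac{2c\,{\rm Si}(uP^zz_s)}{\pi u}.
\tag{35}
$$

For the second term we use

$$
L_{ij}\,e^{ivP^zz}\ \longrightarrow\ -\mathcal P\frac1{|u-v|}+\delta(u-v)\ln\frac{\mu^2}{4(P^z)^2}.
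$$

Here $\mathcal P$ means that the region $|u-v|<\varepsilon$ is omitted, $2\ln\varepsilon$ times the test function at $v=u$ is added, and $\varepsilon\to0$.

The range $v>0$ therefore contributes

$$
I(u)+\theta(u)\theta(y-u)\Big[w(u)\ln\frac{4(P^z)^2}{\mu^2}-g(u)\Big],\qquad
I(u)=\int_0^ydv\,w(v)\Big[\mathcal P\frac1{|u-v|}-\frac1{|u|}\Big].
$$

Since $v\,w(v)$ is a quadratic polynomial, the integral is elementary:

$$
I(u)=\frac{1}{|u|}\Big(1-\frac{ey}{2Y}\Big)+\begin{cases}
w(u)\ln[u(y-u)]+\dfrac2u\ln\dfrac uy+\dfrac{e(2u-y)}{yY}, & 0<u<y,\\[3mm]
{\rm sign}(u)\Big[w(u)\ln\dfrac u{u-y}+\dfrac eY\Big], & \text{otherwise.}
\end{cases}
\tag{36}
$$

The range $v<0$ follows by $u\to-u$ and $y_j\to y_i$. The first terms of Eq. (36) from the two ranges add up to $(2-e/2)/|u|=c/|u|$, which cancels the first term of Eq. (35). The term $\frac2u\ln\frac uy$ cancels against $g$. What remains is Eqs. (27) and (28).

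As a check, set $e=1$ and $b=-3$, the values for the $ud$ pair in the scheme of Ref. [8]. Then $S(u;y_2)+S(-u;y_1)$ reproduces the function $C_3$ of that paper.

It remains to fix the terms supported at $u=0$. At large $|u|$ the two functions $S$ add up to $-c/|u|+O(u^{-2})$, and the sine-integral term is $c/|u|+O(u^{-2})$. Hence $\mathcal K_{ij}=O(u^{-2})$. Near $u=0$ we have $\mathcal K_{ij}=O(\ln|u|/|u|)$. The distribution $[\mathcal K_{ij}]_+$ is therefore well defined.

Its inverse Fourier transform can differ from $h(z)$ only by a polynomial. Both functions grow more slowly than $|z|$, and both vanish at $z=0$. The polynomial is therefore zero, which proves Eq. (26).
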